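\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mBB}{\mathrm{mBB}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\MCov}{\operatorname{MCov}}
\newcommand{\eps}{\varepsilon}

\title{Bass martingales may barely stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    Bass martingales are the martingale counterpart of Brenier maps.
    Beiglb\"ock, Hasenbichler and Pammer recently discovered that in dimension $d\ge2$ they can fail to solve the martingale Benamou--Brenier problem, even between irreducible, compactly supported marginals.
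    We give a short and elementary proof of their theorem.
    From a sequence of nested simplices we construct a Bass martingale together with a better competitor, and we compare the two directly.
    The construction uses no duality and treats all $d\ge2$ at once.
    It also shows that a Bass martingale can attain an arbitrarily small fraction of the optimal value.
\end{abstract}

\noindent{\small\textbf{Keywords:} Martingale optimal transport; Bass martingales; stretched Brownian motion; maximal covariance.\par}

\section{Introduction}\label{sec:introduction}

Let $\mu\le_{\mathrm{cx}}\nu$ be probability measures on $\R^d$ in convex order, with finite second moments, and write $\Mcal(\mu,\nu)$ for the set of their martingale couplings.
The pair $(\mu,\nu)$ is \emph{irreducible} if every Borel rectangle $A\times A'$ with $\mu(A)\nu(A')>0$ is charged by some $\pi\in\Mcal(\mu,\nu)$.

The martingale Benamou--Brenier problem asks for the martingale from $\mu$ to $\nu$ which is most correlated with Brownian motion:
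\begin{equation}\label{eq:mBB}\tag{mBB}
    \mBB(\mu,\nu)
    =\sup_{\substack{\rmd X_t=\sigma_t\,\rmd B_t,\\ X_0\sim\mu,\ X_1\sim\nu}}
    \E\Bigl[\int_0^1\operatorname{tr}(\sigma_t)\,\rmd t\Bigr].
\end{equation}
Its optimizer, which is unique in law, is called \emph{stretched Brownian motion} (sBM)~\cite{BBHK}.
We work with the static form of the problem.
Let $\gamma$ be the standard Gaussian law on $\R^d$, let $(\pi_x)_x$ be the disintegration of $\pi\in\Mcal(\mu,\nu)$ with respect to $\mu$, and set
\[
    \MCov(\rho,\gamma):=\sup_{Y\sim\rho,\ Z\sim\gamma}\E[Y\cdot Z],
    \qquad
    J(\pi):=\int\MCov(\pi_x,\gamma)\,\mu(\rmd x).
\]
According to \cite[Theorem~2.2]{BBHK},
\begin{equation}\label{eq:weak}\tag{wmBB}
    \mBB(\mu,\nu)=\max_{\pi\in\Mcal(\mu,\nu)}J(\pi),
\end{equation}
and the maximum is attained by the joint law of the endpoints of sBM.

Given a convex function $\psi:\R^d\to\R$ and a Brownian motion $B$ with any initial law $\alpha$, such that $\nabla\psi(B_1)$ is integrable, the process
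\begin{equation}\label{eq:bass}\tag{Bass}
    M_t=\E\bigl[\nabla\psi(B_1)\mid B_t\bigr],\qquad 0\le t\le1,
\end{equation}
is the \emph{Bass martingale} with potential $\psi$ and Bass measure $\alpha$.
By \cite[Theorem~1.3, (1)$\Rightarrow$(2)]{BBST}, sBM between irreducible marginals is a Bass martingale.
The converse implication, which is also stated there, was disproved for $d\ge2$ by Beiglb\"ock, Hasenbichler and Pammer~\cite[Theorem~1.1]{BHP}.
We give a simpler proof of their theorem, in the following quantitative form.

\begin{theorem}[Main result]\label{thm:main}
    Let $d\ge2$ and $0<\eta\le1$.
    There is a Bass martingale $M$ in $\R^d$ whose initial and terminal laws $\mu\le_{\mathrm{cx}}\nu$ are compactly supported, have full affine span and form an irreducible pair, such that $\kappa:=\operatorname{Law}(M_0,M_1)$ satisfies
    \[
        J(\kappa)<\eta\cdot\mBB(\mu,\nu).
    \]
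    Consequently, $M$ is not stretched Brownian motion, and $\mu$ and $\nu$ are joined by two Bass martingales with different laws.
\end{theorem}

The two results from \cite{BBHK,BBST} recalled above are the only ones from martingale transport that we use.
The second enters only in the last clause of the theorem, as it does in~\cite{BHP}.

\subsection*{Improving a Bass martingale}

We choose the potential and the Bass measure first, and let them determine the marginals.
Irreducibility is then automatic, and compact support follows once $\psi$ is Lipschitz.

With probability $1-2\eps$, our Brownian motion starts at the center of a large ball on which $\psi$ is constant.
On this event $M$ starts at a point $x_0$ and hardly moves, so that $J(\kappa)=O(\eps)$.
We modify $\kappa$ by sending mass of order $\eps$ from $x_0$ to distant points.
This mass can be matched with the tails of the Gaussian, and therefore contributes much more than $\eps$ to $J$.

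The modification creates an error in the terminal marginal.
We cancel it at a second starting point, at the price of a smaller error, which we cancel at a third starting point, and so on.
The errors decay geometrically, so all these corrections fit into starting points of total mass $\eps$.

\subsection*{Related literature}

Bass martingales originate in Bass's solution of the Skorokhod embedding problem~\cite{Bass}.
Problem~\eqref{eq:mBB} and its variants go back to \cite{BBHK,HT,Loeper}, and the duality theory behind the Bass representation was developed in~\cite{BBST}.

The closest work is \cite{BHP}, which contains the only earlier proof of non-optimality known to us.
It starts from two planar martingale couplings with equal marginals and different Jensen gaps for a convex function.
This example is made irreducible by merging conditional laws, and compactly supported by a change of num\'eraire.
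The Bass martingale is then obtained by proving strong duality and dual attainment for a penalized transport problem, and products give the case $d>2$.
We owe our basic mechanism to \cite[Lemma~3.1]{BHP}: one atom is split, and the terminal marginal is restored by an infinite zigzag of exchanges between crossing segments, with geometrically decaying masses.
What is new here is a bounded chain of exchanges for which the Bass martingale can be written down, together with the Gaussian tail comparison.
These replace all the subsequent steps.
We do not revisit the results of \cite{BHP} on cyclical monotonicity and stability.

Our potential is built by adding one affine piece at a time, with rapidly decreasing intercepts.
In dual form, this is the standard lifting argument for placing triangulations; see \cite[Section~4.3]{DRS}.

\section{Nested simplices, exchanges, and a potential}\label{sec:construction}

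This section provides the two ingredients of the example: a chain of signed measures which sum to zero, and a convex function adapted to their negative parts.

Fix $d\ge2$ and extend the standard basis $e_1,\dots,e_d$ of $\R^d$ periodically by $e_{n+d}:=e_n$.
For $n\ge0$, the probability measure
\[
    p_n:=3\sum_{j\ge1}4^{-j}\delta_{e_{n+j}}
\]
charges each of $e_1,\dots,e_d$.
Denote its barycenter by $m_n$, and define
\begin{equation}\label{eq:points}
    y_0:=0,\qquad
    y_{n+1}:=y_n+2^{-n}(y_n-m_n),\qquad
    S_n:=\operatorname{conv}\{e_1,\dots,e_d,y_n\};
\end{equation}
see Figure~\ref{fig:simplices}.
We call a finitely supported signed measure an \emph{exchange} if it integrates every affine function to zero.
Adding an exchange to a measure changes neither its mass nor its barycenter.

\begin{figure}[htbp]
    \centering
    \begin{tikzpicture}[scale=2.5]
        \coordinate (ea) at (1,0);
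        \coordinate (eb) at (0,1);
        \coordinate (y0) at (0,0);
        \coordinate (y1) at (-0.8,-0.2);
        \coordinate (y2) at (-1.3,-0.7);
        \coordinate (y3) at (-1.825,-0.925);
        \foreach \p in {y0,y1,y2,y3} {\draw[gray!70] (ea)--(\p)--(eb);}
        \draw[gray!70] (ea)--(eb);
        \draw[blue!70!black,line width=1.2pt] (ea)--(y1);
        \draw[orange!90!black,line width=1.2pt,dashed] (y0)--(y2);
        \foreach \p in {ea,eb,y0,y1,y2,y3} {\fill (\p) circle[radius=0.02];}
        \node[right,font=\small] at (ea) {$e_1$};
        \node[above,font=\small] at (eb) {$e_2$};
        \node[above right,font=\small] at (y0) {$y_0$};
        \node[font=\small] at (-0.78,-0.29) {$y_1$};
        \node[left,font=\small] at (y2) {$y_2$};
        \node[left,font=\small] at (y3) {$y_3$};
    \end{tikzpicture}
    \caption{The triangles $S_0\subset S_1\subset S_2\subset S_3$ for $d=2$.
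    The exchange $\xi_1$ of Lemma~\ref{lem:chain} moves mass from the endpoints of the solid blue edge to those of the dashed segment.}
    \label{fig:simplices}
\end{figure}

\begin{lemma}[A chain of exchanges]\label{lem:chain}
    For every $n\ge0$, we have $|y_n|\le7$, and $S_n$ is a $d$-dimensional simplex whose interior contains $y_0,\dots,y_{n-1}$.
    Moreover, there are exchanges $\xi_0,\xi_1,\dots$ with $\sum_n\|\xi_n\|_{\mathrm{TV}}<\infty$ and $\sum_n\xi_n=0$ such that
    \begin{equation}\label{eq:exchange-bounds}
        \xi_0\ge\tfrac3{16}(\delta_{e_1}+\delta_{e_2})-2\delta_0,
        \qquad
        \xi_n\ge-4\cdot2^{-n}(\delta_{e_n}+\delta_{y_n}),\quad n\ge1.
    \end{equation}
\end{lemma}

\begin{proof}
    Since $|m_n|\le1$, we have $1+|y_{n+1}|\le(1+2^{-n})(1+|y_n|)$, and hence $1+|y_n|\le\exp(2)<8$.
    By \eqref{eq:points}, $y_n$ is a convex combination of $e_1,\dots,e_d,y_{n+1}$ with strictly positive weights.
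    Thus $S_n\subseteq S_{n+1}$.
    As $S_0$ is a $d$-dimensional simplex, so is every $S_n$, and $y_n\in\operatorname{int}S_{n+1}$.
    This gives the first assertion.

    Again by \eqref{eq:points},
    \[
        \tau_n:=2^{-n}\delta_{y_{n+1}}+4^{-n}p_n-(2^{-n}+4^{-n})\delta_{y_n}
    \]
    is an exchange, with $\|\tau_n\|_{\mathrm{TV}}\le4\cdot2^{-n}$.
    Set $\xi_0:=\tau_0$ and $\xi_n:=\tau_n-\tau_{n-1}$ for $n\ge1$.
    The series $\sum_n\xi_n$ converges absolutely and telescopes to zero.
    The bound on $\xi_0$ holds because $p_0\ge\frac34\delta_{e_1}+\frac3{16}\delta_{e_2}$.
    For $n\ge1$, the identity $4^{-n}p_n=3\sum_{k>n}4^{-k}\delta_{e_k}$ gives
    \[
        \xi_n
        =2^{-n}\delta_{y_{n+1}}+(2^{1-n}+4^{1-n})\delta_{y_{n-1}}
        -3\cdot4^{-n}\delta_{e_n}-(3\cdot2^{-n}+4^{-n})\delta_{y_n},
    \]
    which implies the remaining bound.
\end{proof}

For $n\ge1$, the exchange $\xi_n$ thus takes mass only from the endpoints of the edge $[e_n,y_n]$ of $S_n$.
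We next construct a potential whose gradient takes exactly these two values around a suitable point $a_n$.

\begin{lemma}[The potential]\label{lem:potential}
    For every $r>0$, there are points $a_0=0,a_1,a_2,\ldots\in\R^d$ and a $7$-Lipschitz convex function $\psi:\R^d\to\R$ such that $\psi(b)\to\infty$ as $|b|\to\infty$ and, for $|z|<r$,
    \begin{equation}\label{eq:local-form}
        \psi(z)=r,
        \qquad
        \psi(a_n+z)=\psi(a_n)+\max\{e_n\cdot z,\,y_n\cdot z\},\quad n\ge1.
    \end{equation}
\end{lemma}

\begin{proof}
    We choose numbers $w_n\ge0$ and points $a_n$ recursively.
    Write $U_n$ for the open ball of radius $r$ around $a_n$, and set
    \[
        \psi_0(b):=\max\{r,\,e_1\cdot b,\dots,e_d\cdot b\},
        \qquad
        \psi_n(b):=\max\{\psi_{n-1}(b),\,y_n\cdot b-w_n\}.
    \]
    Then $\psi_0=r$ on $U_0$, and $\psi_n$ is the maximum of finitely many affine pieces with the distinct slopes $e_1,\dots,e_d,y_0,\dots,y_n$.

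    At step $n\ge1$, first take $w_n$ so large that $\psi_n=\psi_{n-1}$ on the bounded set $U_0\cup\dots\cup U_{n-1}$.
    Next, consider the affine function which equals $1$ at the vertices $e_n,y_n$ of $S_n$ and $0$ at its other $d-1$ vertices.
    Since $d\ge2$, this function is strictly less than $1$ on $\operatorname{int}S_n$.
    By Lemma~\ref{lem:chain}, its gradient $v$ therefore satisfies
    \[
        v\cdot e_n=v\cdot y_n>v\cdot y
        \qquad\text{for every other slope $y$ of $\psi_n$.}
    \]
    Pick $a$ with $e_n\cdot a=y_n\cdot a-w_n$, and put $a_n:=a+tv$.
    The two pieces with slopes $e_n$ and $y_n$ agree at $a_n$ for every $t$, and we take $t$ so large that they exceed all other pieces on $U_n$.
    Then $\psi_n$ has the form required in \eqref{eq:local-form} on $U_n$.

    Let $\psi:=\sup_n\psi_n$.
    By construction $\psi=\psi_n$ on $U_n$ for every $n\ge0$, which proves \eqref{eq:local-form}.
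    Being a supremum of $7$-Lipschitz affine functions which is finite at $0$, the function $\psi$ is convex and $7$-Lipschitz.
    Finally, $\psi(b)\ge\max_{y\in S_1}y\cdot b-w_1$, and this tends to infinity with $|b|$ because $0\in\operatorname{int}S_1$.
\end{proof}

\section{One Bass martingale, one better competitor}\label{sec:competitor}

We now define the Bass martingale, check the properties of its marginals, and improve it using the exchanges $\xi_n$.

Fix $0<\eps\le\frac14$, let $Z\sim\gamma$, and choose $r$ with $\Prob(|Z|\ge r)=\eps^2$.
Take $\psi$ and $(a_n)_n$ from Lemma~\ref{lem:potential}, and let $M$ be the Bass martingale with potential $\psi$ and Bass measure
\[
    \alpha:=(1-2\eps)\,\delta_0+\eps\sum_{n\ge1}2^{-n}\delta_{a_n}+\eps\gamma.
\]
The last term serves only to give the law of $M_0$ full affine span.
With
\[
    \rho_a:=\operatorname{Law}\bigl(\nabla\psi(a+Z)\bigr),
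    \qquad
    F(a):=\E[\nabla\psi(a+Z)],
\]
the law of $(M_0,M_1)$ and its marginals are
\begin{equation}\label{eq:kappa}
    \kappa=\int\delta_{F(a)}\otimes\rho_a\,\alpha(\rmd a),
    \qquad
    \mu=F_\#\alpha,
    \qquad
    \nu=\int\rho_a\,\alpha(\rmd a).
\end{equation}
Since $M$ is a martingale, $\kappa\in\Mcal(\mu,\nu)$ and $\mu\le_{\mathrm{cx}}\nu$.
By \eqref{eq:local-form}, $\nabla\psi$ vanishes on the ball $\{|z|<r\}$, while $\nabla\psi(a_n+\cdot)$ equals $e_n$ on one half of this ball and $y_n$ on the opposite half.
Hence
\begin{equation}\label{eq:kernel-bounds}
    \rho_0\ge(1-\eps^2)\,\delta_0,
    \qquad
    \rho_{a_n}\ge\tfrac14(\delta_{e_n}+\delta_{y_n}),\quad n\ge1.
\end{equation}

Injectivity of $F$ and irreducibility are familiar features of Bass martingales, cf.~\cite{BBST}.
In our setting they are quickly verified.

\begin{lemma}\label{lem:marginals}
    The map $F$ is injective.
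    The measures $\mu$ and $\nu$ are compactly supported and have full affine span, and $(\mu,\nu)$ is irreducible.
\end{lemma}

\begin{proof}
    We have $F=\nabla\Psi$ for $\Psi(a):=\E[\psi(a+Z)]$.
    This function is convex and, as the Gaussian convolution of a Lipschitz function, real analytic.
    If it were affine on a nontrivial segment, it would thus be affine on a whole line.
    This is impossible, since $\Psi\ge\psi$ by Jensen's inequality and $\psi$ tends to infinity.
    So $\Psi$ is strictly convex.
    It follows that $F$ is injective, and that $F(\R^d)$ lies in no hyperplane, because $t\mapsto v\cdot F(tv)$ is strictly increasing for every $v\ne0$.

    As $F$ is continuous and $\alpha\ge\eps\gamma$, the support of $\mu$ contains $F(\R^d)$.
    By \eqref{eq:kernel-bounds}, $\nu$ charges $0,e_1,\dots,e_d$.
    Thus both measures have full affine span.
    Both are supported in the closed ball of radius $7$, since $|\nabla\psi|\le7$.

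    Finally, all translates of $\gamma$ are equivalent.
    Hence the measures $\rho_a$ are equivalent to each other and to $\nu$.
    If $\mu(A)\nu(A')>0$, then $\kappa(A\times A')=\int_{F^{-1}(A)}\rho_a(A')\,\alpha(\rmd a)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    We first bound $J(\kappa)$.
    Since $F$ is injective, \eqref{eq:kappa} gives $\kappa_{F(a)}=\rho_a$ for $\alpha$-a.e.~$a$.
    By Cauchy--Schwarz,
    \[
        \MCov(\rho_a,\gamma)\le\sqrt d\,\Bigl(\int|y|^2\,\rho_a(\rmd y)\Bigr)^{1/2}.
    \]
    The right-hand side is at most $7\sqrt d$ for every $a$, and at most $7\sqrt d\,\eps$ for $a=0$ by \eqref{eq:kernel-bounds}.
    Therefore
    \begin{equation}\label{eq:upper}
        J(\kappa)=\int\MCov(\rho_a,\gamma)\,\alpha(\rmd a)
        \le7\sqrt d\,\eps+2\eps\cdot7\sqrt d
        =21\sqrt d\,\eps.
    \end{equation}

    Next, set $x_n:=F(a_n)$ and define the competitor
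    \[
        \pi:=\kappa+\frac{\eps}{16}\sum_{n\ge0}\delta_{x_n}\otimes\xi_n.
    \]
    To see that $\pi\ge0$, combine each summand with the contribution of the atom $a_n$ to \eqref{eq:kappa}.
    By \eqref{eq:exchange-bounds}, \eqref{eq:kernel-bounds} and $(1-2\eps)(1-\eps^2)\ge\eps/8$,
    \begin{equation}\label{eq:positivity}
        (1-2\eps)\rho_0+\frac{\eps}{16}\xi_0\ge\frac{\eps}{100}(\delta_{e_1}+\delta_{e_2}),
        \qquad
        \eps2^{-n}\rho_{a_n}+\frac{\eps}{16}\xi_n\ge0,\quad n\ge1.
    \end{equation}
    Since each $\xi_n$ is an exchange, $\pi$ has the same first marginal and the same conditional barycenters as $\kappa$.
    Since $\sum_n\xi_n=0$, it also has the same second marginal.
    Thus $\pi\in\Mcal(\mu,\nu)$.

    We now bound $J(\pi)$ from below.
    By \eqref{eq:positivity} and $\mu(\{x_0\})\le1$, the measure $\pi_{x_0}-\frac{\eps}{100}(\delta_{e_1}+\delta_{e_2})$ is nonnegative.
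    Let $Y'$ be independent of $Z$, with law proportional to this measure.
    The variable $N:=(e_1-e_2)\cdot Z/\sqrt2$ is standard normal.
    Define $R_\eps>0$ by $\Prob(N>R_\eps)=\eps/100$, and set
    \[
        Y:=
        \begin{cases}
            e_1,&N>R_\eps,\\
            e_2,&N<-R_\eps,\\
            Y',&|N|\le R_\eps.
        \end{cases}
    \]
    Then $Y\sim\pi_{x_0}$.
    By independence and the symmetry $Z\mapsto-Z$, the third case contributes nothing to $\E[Y\cdot Z]$, and the first two give
    \[
        \MCov(\pi_{x_0},\gamma)\ge\E[Y\cdot Z]
        =\sqrt2\,\E\bigl[N\mathbf 1_{\{N>R_\eps\}}\bigr]
        \ge\frac{\eps R_\eps}{100}.
    \]
    The independent coupling shows that $\MCov(\pi_x,\gamma)\ge0$ for all $x$, and $\mu(\{x_0\})\ge\frac12$.
    Hence \eqref{eq:weak} yields
    \begin{equation}\label{eq:lower}
        \mBB(\mu,\nu)\ge J(\pi)\ge\frac{\eps R_\eps}{200}.
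    \end{equation}

    As $R_\eps\to\infty$ for $\eps\downarrow0$, the bounds \eqref{eq:upper} and \eqref{eq:lower} give $J(\kappa)<\eta\cdot\mBB(\mu,\nu)$ for all sufficiently small $\eps$.
    Then $\kappa$ does not attain \eqref{eq:weak}, so the law of $M$ differs from that of stretched Brownian motion.
    The marginals have the asserted properties by Lemma~\ref{lem:marginals}.
    In particular they are irreducible, so stretched Brownian motion is a second Bass martingale from $\mu$ to $\nu$ by \cite[Theorem~1.3, (1)$\Rightarrow$(2)]{BBST}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BBHK}
J.~Backhoff-Veraguas, M.~Beiglb\"ock, M.~Huesmann and S.~K\"allblad.
Martingale Benamou--Brenier: a probabilistic perspective.
\emph{Ann. Probab.} 48(5) (2020), 2258--2289.

\bibitem{BBST}
J.~Backhoff-Veraguas, M.~Beiglb\"ock, W.~Schachermayer and B.~Tschiderer.
Existence of Bass martingales and the martingale Benamou--Brenier problem in $\R^d$.
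arXiv:2306.11019.

\bibitem{Bass}
R.~F.~Bass.
Skorokhod imbedding via stochastic integrals.
In \emph{S\'eminaire de Probabilit\'es XVII}, Lecture Notes in Math.~986, Springer, 1983, 221--224.

\bibitem{BHP}
M.~Beiglb\"ock, M.~Hasenbichler and G.~Pammer.
Bass martingales need not stretch.
arXiv:2611.06758, 2026.

\bibitem{DRS}
J.~A.~De~Loera, J.~Rambau and F.~Santos.
\emph{Triangulations: Structures for Algorithms and Applications}.
Springer, 2010.

\bibitem{HT}
M.~Huesmann and D.~Trevisan.
A Benamou--Brenier formulation of martingale optimal transport.
\emph{Bernoulli} 25(4A) (2019), 2729--2757.

\bibitem{Loeper}
G.~Loeper.
Option pricing with linear market impact and nonlinear Black--Scholes equations.
\emph{Ann. Appl. Probab.} 28(5) (2018), 2664--2726.

\end{thebibliography}

\end{document}
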